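# OSCILLATORY ONSET OF ELECTROCONVECTION IN NEMATICS BETWEEN BLOCKING ELECTRODES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Travelling rolls in nematic electroconvection are explained by the bipolar electrodiffusion model, so far on the basis of approximate or numerical stability calculations. We prove that the first instability of the complete model, with ac driving, diffusion, Debye layers and rigid plates, is oscillatory in a range of parameters. An explicit sufficient Hopf condition is found which contains neither the viscosity ratios nor the threshold voltage, wavevector or driving frequency. For normal rolls and small mobilities we also derive the sharp condition and the Hopf frequency without truncation.

## 1. INTRODUCTION

A planar nematic layer under an ac voltage is a basic example of anisotropic pattern formation. The standard model, in which the nematic is an ohmic conductor, accounts for the threshold and the wavevector of the rolls [1]. It does not give the travelling rolls seen in thin and clean cells [2].

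Treiber and Kramer [3] traced these to the migration of two ionic species. Their bipolar electrodiffusion model, now called the weak electrolyte model, gave a Hopf condition and a Hopf frequency after several approximations. The basic state was taken to be uniform, diffusion was dropped, the charge was eliminated adiabatically, each field was represented by one Galerkin mode, and only normal rolls were admitted.

The one-mode formula was later extended to oblique rolls and confirmed in experiments on I52 [4] and Phase 5 [5]. The theory was developed further in Ref. [6], whose numerical solutions typically differ from the one-mode results by less than 3% (see [5]). Ginzburg–Landau equations were obtained in Refs. [7,8] and justified, for a regularized model and an assumed form of the spectrum, in Ref. [9]. Debye layers under time-dependent voltages have been analysed for electrolytes at rest [10]. To our knowledge it has not been proved that the model has an oscillatory onset. The difficulty is that blocking electrodes change the field at the walls by an amount of order one, however thin the Debye layers are.

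In this work we give such a proof. There are three results.

- **A.** For fast charge relaxation and thin, weakly nonlinear Debye layers, the unstable Floquet exponents of the complete three-dimensional model converge to the eigenvalues of an explicit time-independent problem. The mobility ratio is arbitrary.
- **B.** The onset is oscillatory under the explicit condition (27). This holds for normal rolls with arbitrary elastic constants, and for rolls of all orientations if the splay and twist constants are equal.
- **C.** For normal rolls and small mobilities the sharp condition is (35), and the frequency and threshold are given by (36).

Section 2 fixes the equations and the limit. In Sec. 3 we construct the basic state and prove A. Section 4 contains the proofs of B and C. In Sec. 5 we compare with the one-mode theory and state the limitations.

## 2. BASIC EQUATIONS

We use the model and the units of Ref. [3]. The layer is $0<z<\pi$, with the director anchored along $x$. Time $t$ is measured in director relaxation times $\tau_d=\gamma_1d^2/\pi^2K_{\rm eff}$, and voltage in units of $V_c=(\pi^2K_{\rm eff}/\sigma_a\epsilon_0\epsilon_\perp)^{1/2}$. In these units $\gamma_1=K_{11}+K_{33}=1$. The numbers $\sigma_a>0$ and $\epsilon_a>-1$ are the relative anisotropies. We put $s_\pm=\mu_\perp^\pm/\mu>0$, where $\mu=\mu_\perp^++\mu_\perp^-$, and $s=s_+s_-$. The other parameters are listed in Table I.

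TABLE I. Parameters ($\tau_q$ is the charge relaxation time, $V_T=k_BT/e$).

| process | parameter | derived parameters |
|---|---|---|
| driving | $R=(V_{\rm eff}/V_c)^2$, $\Omega=\omega_{\rm ext}\tau_q$ | |
| charge relaxation | $P=\tau_q/\tau_d$ | |
| migration | $\alpha=\pi^2\mu V_c\tau_q/d^2$ | $\tilde\alpha^2=s\alpha^2/\pi^2P$ |
| recombination | $r=k_rn_0\tau_q$ | $\tilde r=2r/P$ |
| diffusion | $D=\alpha V_T/V_c$ | $\tilde D=2sD/P$, $\ell=\sqrt D$ |
| nonlinearity of the Debye layers | $\eta=\alpha/\ell$ | $\eta^2=2\pi^2\tilde\alpha^2/\tilde D$ |

We write the ion densities as $n_0(1+\eta b^\pm)$ and use the fast time $\tau=t/P$. The ion balance of Ref. [3] then reads, without approximation,

$$\partial_\tau b^\pm+\nabla\cdot(\ell s_\pm\mathbf j^\pm+Pb^\pm\mathbf v)=-r(b^++b^-+\eta b^+b^-),\tag{1}$$

$$\mathbf j^\pm=\boldsymbol\sigma\,[\pm(1+\eta b^\pm)\mathbf E-\ell\nabla b^\pm],\qquad \nabla\cdot\boldsymbol\epsilon\mathbf E=\rho=(b^+-b^-)/\ell .\tag{2}$$

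Here $\sigma_{ij}=\delta_{ij}+\sigma_an_in_j$ and $\epsilon_{ij}=\delta_{ij}+\epsilon_an_in_j$. With $c=(b^++b^-)/2$ one has $b^\pm=c\pm\ell\rho/2$. The plates are rigid, equipotential and blocking ($j_z^\pm=0$), and the layer is neutral as a whole. The average of $E_z$ across the layer is $\mathcal E(\tau)=\pi^{-1}\sqrt{2R}\cos\Omega\tau$.

The director and momentum equations are needed only to first order about a state at rest with field $E_0(z,\tau)\hat{\mathbf z}$. From now on $\boldsymbol\sigma$ and $\boldsymbol\epsilon$ are the unperturbed tensors, $\hat\sigma=-\nabla\cdot\boldsymbol\sigma\nabla$ and $\hat\epsilon=-\nabla\cdot\boldsymbol\epsilon\nabla$. The perturbations of the director, the field and the displacement are

$$\mathbf n=(0,n_y,n_z),\qquad \mathbf e=-\nabla\phi,\qquad \mathbf d=\boldsymbol\epsilon\mathbf e+\epsilon_aE_0n_z\hat{\mathbf x}.$$

For a horizontal wavevector $\mathbf q=(q,p)$ we have $\nabla=(iq,ip,\partial_z)$. Let $(u,v)=\int_0^\pi u\cdot v^*dz$, and let dots and primes denote $\partial_t$ and $\partial_z$. In weak form the linearized Ericksen–Leslie equations, with Parodi's relation, are

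$$\begin{aligned}&P_2(\dot{\mathbf v},\mathbf w)+(\dot{\mathbf n}+\mathcal B\mathbf v,\mathbf h+\mathcal B\mathbf w)+\mathcal S(\mathbf v,\mathbf w)+\mathcal K(\mathbf n,\mathbf h)\\&\quad=\frac{\pi^2}{\sigma_a}\Big[\epsilon_a\big(E_0(E_0n_z+e_x),h_z\big)-(E_0\mathbf d,\nabla w_z)-(E_0\mathbf e,\mathbf w')\Big]+(\boldsymbol\xi,\mathbf h).\end{aligned}\tag{3}$$

The fields $\mathbf v,\mathbf n,\phi$ and the test functions $\mathbf w,\mathbf h$ vanish at the plates, and $\mathbf v,\mathbf w$ are solenoidal. Further, $\mathcal B\mathbf v=\alpha_2\partial_x\mathbf v_\perp+\alpha_3\nabla_\perp v_x$, where $\perp$ refers to $(y,z)$. The Hermitian forms $\mathcal K$ and $\mathcal S$ represent the Frank energy and the dissipation with a freely rotating director. For a thermodynamically stable material they are comparable to $\|\nabla\mathbf n\|^2$ and $\|\nabla\mathbf v\|^2$.

The electric force is written as a Maxwell stress. The number $P_2$, typically of order $10^{-6}$, measures fluid inertia. The external torque $\boldsymbol\xi$ is zero except in the last step of Sec. 3.

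We consider the limit

$$P,\,P_2\to0\qquad\text{with }\Omega,\ \tilde\alpha,\ \tilde r,\ \tilde D\text{ fixed and positive}.\tag{4}$$

Then $\eta$ is fixed, and $P$ and $r$ are constant multiples of $\ell^2$. We also fix arbitrary positive numbers $R_{\max}$ and $q_0$, and admit $0\le R\le R_{\max}$ and $|\mathbf q|\ge q_0$. In a laterally periodic cell this covers all modes with $\mathbf q\ne0$.

Constants $C$ depend only on the material constants of the standard model and on $s_\pm,\Omega,R_{\max},q_0$. Constants $C'$ may also depend on $\tilde r$ and $\tilde D$. All estimates are for $\eta\le1$ and sufficiently small $P$. The average of $u$ over a period is $\bar u=\langle u\rangle$, its harmonic proportional to $e^{im\Omega\tau}$ is $u_m$, and $u_{\rm osc}=u-\bar u$. A subscript 0 on a field refers to the basic state.

## 3. BASIC STATE AND LINEAR ANALYSIS

*Basic state.* In this paragraph only, $x=z/\ell$ runs from $0$ to $L=\pi/\ell$, and we omit the subscript on $b_0^\pm$, $c_0$ and $j_0^\pm$. Put $E_0=\mathcal E+F$, where $F=-\Phi_x$ and $\Phi(0)=\Phi(L)=0$. Then

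$$F_x=b^+-b^-,\qquad j^\pm=\pm\mathcal E-(b^\pm\pm\Phi)_x\pm\eta b^\pm E_0 .$$

We seek a periodic solution with the symmetry $b^\pm(L-x,\tau+\pi/\Omega)=b^\pm(x,\tau)$, and use the norm

$$\sum_m\big(\|b_m^+\|_{H^1}+\|b_m^-\|_{H^1}+\|F_m\|_{H^1}\big)$$

on $(0,L)$. Products and suprema are bounded in this norm, uniformly for $L\ge1$. For the moment we regard all terms containing $\eta$ as given sources.

For $m\ne0$ we test Eq. (1) with $u^\pm=b_m^\pm\pm\Phi_m$ and add the two equations. The left side is

$$im\Omega\big(\|b_m^+\|^2+\|b_m^-\|^2+\|F_m\|^2\big)+\sum_\pm s_\pm\|u_x^\pm\|^2+r\|b_m^++b_m^-\|^2 .$$

Its modulus controls the squared $H^1$ norms of $b_m^\pm$ and $F_m$. The driving term is $\sum_\pm\pm s_\pm\mathcal E_m[b_m^{\pm*}]_0^L$, which contains only boundary values. By the Lax–Milgram lemma there is a unique solution. It is bounded by $C$ times the sum of $|\mathcal E_m|$ and the $L^2$ norms of the sources.

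For $m=0$, Eq. (1) and the blocking condition give $s_+\bar j^+=s_-\bar j^-$. With $U=\bar c-\frac\eta4\langle E_0^2-\mathcal E^2\rangle$ one has $\bar j^++\bar j^-=-2U_x$, and hence $s_\pm\bar j^\pm=-2sU_x$. The averaged equations are therefore equivalent to

$$-2sU_{xx}+2rU=-r\eta\,\big\langle\tfrac12(E_0^2-\mathcal E^2)+b^+b^-\big\rangle,\qquad -\bar F_{xx}+2\bar F=2(s_+-s_-)U_x-2\eta\langle cE_0\rangle .$$

At the plates $U_x=0$. Since $\bar F$ is odd about the midplane, neutrality requires $\bar F=0$ at the plates. Testing with $U$ and $\bar F$ bounds $\|U\|_{H^1}+\|\bar F\|_{H^2}$ by $C\eta$ times the $L^2$ norms of the averages on the right, uniformly for $0<r\le1$.

The sources are linear or quadratic in $(b^\pm,F)$ and carry a factor $\eta$. For $\eta$ below a constant of type $1/C$ the iteration is thus a contraction on the unit ball around the linear solution. Its fixed point is the basic state. In the variable $z$ it satisfies, for all $\tau$,

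$$|b_0^\pm|+|E_0|\le C,\qquad \|b_0^\pm\|+\|E_0-\mathcal E\|+\|j_0^\pm\mp\mathcal E\|\le C\ell^{1/2},\qquad |\bar j_0^\pm|\le C'\ell^{3/2}.\tag{5}$$

The last bound comes from integrating the averaged Eq. (1), which gives $|\bar j_0^\pm|\le CrL^{1/2}$.

*Linearization.* From here on $b^\pm,c,\rho,\mathbf j^\pm$ denote perturbations. All perturbations are $e^{\lambda t}$ times periodic functions of $\tau$, with ${\rm Re}\,\lambda\ge0$ and $|{\rm Im}\,\lambda|\le\Omega/2P$. The torque is $e^{\lambda t}\boldsymbol\xi(z)$. Equations (1) and (2) give $\rho=\nabla\cdot\mathbf d$ and

$$(\partial_\tau+P\lambda)b^\pm+\nabla\cdot(\ell s_\pm\mathbf j^\pm+Pb_0^\pm\mathbf v)=-r\,[2c+\eta(b_0^+b^-+b_0^-b^+)],\tag{6}$$

$$\mathbf j^\pm=-\boldsymbol\sigma\nabla(\ell b^\pm\pm\phi)\pm\eta\,(b^\pm E_0\hat{\mathbf z}+b_0^\pm\boldsymbol\sigma\mathbf e)+\sigma_aj_0^\pm n_z\hat{\mathbf x}.\tag{7}$$

At fixed $P$ this is a parabolic system with periodic coefficients. We use the standard facts [11] that its period map is compact and depends continuously on the parameters, and that away from the Floquet exponents the forced problem has a unique solution, analytic in $\lambda$.

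Let $\psi$ solve $\hat\epsilon\psi=\rho$ with $\psi=0$ at the plates. Then $\|\nabla(\phi-\psi)\|\le C\|\mathbf n\|$. Squared norms now include the average over $\tau$. We set

$$X^2=\|b^+\|^2+\|b^-\|^2+\langle(\rho,\psi)\rangle=\bar X^2+X_{\rm osc}^2,\qquad Z=X+\|\mathbf n\|+\|\boldsymbol\xi\|,$$

where $\bar X$ is the contribution of $m=0$. Note that $\|\mathbf e\|\le CZ$. Our aim is to bound all fields by $\|\mathbf n\|+\|\boldsymbol\xi\|$, uniformly in $P$, $\lambda$ and $\mathbf q$.

*Director and flow.* We test (3) with $(\mathbf v,\dot{\mathbf n})$, average, and take the real part. The inertial and elastic terms are nonnegative multiples of ${\rm Re}\,\lambda$, so $\|\nabla\mathbf v\|+\|\dot{\mathbf n}\|\le CZ$. Testing with $(0,\mathbf n)$ then gives $\|\nabla\mathbf n\|^2\le CZ\|\mathbf n\|$. The numbers $\nu_m=P\lambda+im\Omega$ satisfy $|\nu_m|\ge P|\lambda|$, and also $|\nu_m|\ge\Omega/2$ for $m\neq0$. Hence

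$$\|\nabla\mathbf v\|+\|\nabla\mathbf n\|+|\lambda|\,\|\mathbf n\|+P^{-1}\|\mathbf n_{\rm osc}\|\le CZ.\tag{8}$$

*Oscillating part of the ion densities.* As usual for electrodiffusion, we test with the electrochemical potentials, here $u^\pm=\ell b^\pm\pm\psi$. By (5), (7) and (8),

$$\mathbf j^\pm=-\boldsymbol\sigma\nabla u^\pm+\mathbf G^\pm,\qquad \|\mathbf G^\pm\|\le C(\eta Z+\|\mathbf n\|+\ell^{1/2}Z).$$

Testing the $m$th harmonic of (6) with $u_m^\pm/\ell$ and adding gives

$$\nu_mX_m^2+\sum_\pm s_\pm(\boldsymbol\sigma\nabla u_m^\pm,\nabla u_m^\pm)=\sum_\pm s_\pm(\mathbf G_m^\pm,\nabla u_m^\pm)+\dots$$

The dots stand for advection and recombination. These carry the factors $P/\ell$ and $r/\ell$, both at most $C'\ell$, and they are estimated using $\|u\|\le\|\nabla u\|/q_0$. Since ${\rm Re}\,\nu_m\ge0$, the modulus of the left side controls both of its terms. Summing over $m\ne0$ gives

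$$X_{\rm osc}+\|\mathbf j^\pm_{\rm osc}\|\le C(\eta Z+\|\mathbf n\|)+C'\ell^{1/2}Z.\tag{9}$$

Inserting this into (6) shows that, for every $\zeta\in H^1(0,\pi)$,

$$|(b_m^\pm,\zeta)|\le C\ell Z\|\nabla\zeta\|\qquad(m\ne0).\tag{10}$$

*Mean part of the ion densities.* This part relaxes slowly and needs other test functions. Let $\zeta'=0$ at the plates. A cosine expansion shows that

$$\|\zeta''\|+|\mathbf q|\,\|\zeta'\|+|\mathbf q|^2\|\zeta\|+\sup|\zeta|+\sup|\nabla\zeta|\le C\|\hat\sigma\zeta\|.\tag{11}$$

Testing the average of (6) with $\zeta/s_\pm\ell^2$ yields

$$\frac{(P\lambda\bar b^\pm+2r\bar c,\zeta)}{s_\pm\ell^2}+\Big(\bar b^\pm\pm\frac{\bar\phi}\ell,\hat\sigma\zeta\Big)=\eta\Big(\pm\frac{\mathbf I}\ell+\frac{\mathbf J}2,\nabla\zeta\Big)+\mathcal R^\pm,\tag{12}$$

$$\mathbf I=\langle cE_0\hat{\mathbf z}+c_0\boldsymbol\sigma\mathbf e\rangle,\qquad \mathbf J=\langle\rho E_0\hat{\mathbf z}+\rho_0\boldsymbol\sigma\mathbf e\rangle .$$

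The remainder obeys $|\mathcal R^\pm|\le C'\ell^{1/2}Z\|\hat\sigma\zeta\|$. For advection and for the $\eta$ part of the recombination this follows from $\|b_0^\pm\|\le C\ell^{1/2}$ and (11). The only other contribution contains

$$\ell^{-1}\langle j_0^\pm n_z\rangle=\ell^{-1}\bar j_0^\pm\bar n_z+\ell^{-1}\langle j_0^\pm n_{z,\rm osc}\rangle,$$

whose $L^1$ norm is at most $C'\ell^{1/2}Z$ by (5) and (8).

For the $\mathbf J$ term we use $\rho=e_z'+i\mathbf q\cdot\mathbf d$ and $\rho_0=(E_0-\mathcal E)'$, and integrate by parts. With $\beta^2=(1+\sigma_a)q^2+p^2$,

$$(\mathbf J,\nabla\zeta)=-(\langle E_0e_z\rangle,\zeta'')+(i\mathbf q\cdot\langle E_0\mathbf d\rangle,\zeta')+\beta^2\int_0^\pi\big\langle(E_0-\mathcal E)(\phi\zeta^*)'\big\rangle dz .\tag{13}$$

By (11) this is at most $CZ\|\hat\sigma\zeta\|$ in modulus.

Now let $\zeta_c$ and $\zeta_\rho$ be the Neumann solutions of $\hat\sigma\zeta_c=\bar c$ and $\hat\sigma\zeta_\rho=\bar\rho$. Since $\bar\rho=\hat\epsilon\bar\psi$, we can write

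$$\zeta_\rho=\zeta_1+\bar\psi'(0)H(z)-\bar\psi'(\pi)H(\pi-z),\qquad H(z)=\frac{\cosh\beta(\pi-z)}{\beta\sinh\beta\pi}.$$

Here $\zeta_1$ is defined by $(\boldsymbol\sigma\nabla\zeta_1,\nabla\zeta)=(\boldsymbol\epsilon\nabla\bar\psi,\nabla\zeta)$ for all $\zeta\in H^1$, so $\|\nabla\zeta_1\|\le C\bar X$. From $\|\bar\psi'\|\le\bar X$ and $\|\bar\psi''\|\le C\bar X/\ell$ it follows that $\sup|\bar\psi'|\le C\ell^{-1/2}\bar X$. In particular $\|\zeta_\rho\|\le C\ell^{-1/2}\bar X$.

The large factor $\ell^{-1/2}$ is compensated in the $\mathbf I$ term. One has

$$\sup|\nabla H|\le C,\qquad\|H'\|\le C\beta^{-1/2},\qquad\|\nabla H'\|\le C\beta^{1/2}.$$

By (5), $\mathbf I$ differs from $\langle c\,\mathcal E\rangle\hat{\mathbf z}$ by at most $C\ell^{1/2}Z$ in $L^1$. The average $\langle c\,\mathcal E\rangle$ contains only the harmonics $c_{\pm1}$. The Schwarz inequality and (10) therefore give

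$$|(\langle c\,\mathcal E\rangle,H')|\le CZ\min(\beta^{-1/2},\ell\beta^{1/2})\le C\ell^{1/2}Z .$$

The same holds for $H(\pi-z)$. Together with $\|\mathbf I\|\le CZ$ this proves

$$|(\mathbf I,\nabla\zeta_\rho)|\le CZ\bar X.\tag{14}$$

We now choose $\zeta=\zeta_c\pm\ell\zeta_\rho/2$ in (12), so that $\hat\sigma\zeta=\bar b^\pm$. We add the two equations and take the real part. The terms behave as follows.

- The term containing $\lambda$ is nonnegative.
- The recombination term is nonnegative up to a cross term bounded by $C'\ell\|\bar c\|\|\zeta_\rho\|\le C'\ell^{1/2}\bar X^2$.
- The second term on the left gives $\|\bar b^+\|^2+\|\bar b^-\|^2+{\rm Re}(\bar\phi,\bar\rho)\ge\bar X^2-C\|\mathbf n\|\bar X$.
- The right side is $\eta(\mathbf I,\nabla\zeta_\rho)+\eta(\mathbf J,\nabla\zeta_c)+\mathcal R^++\mathcal R^-$.

By (13) and (14), $\bar X$ thus obeys the same bound as $X_{\rm osc}$ in (9). Consequently there is an $\eta_0>0$, independent of $\tilde r$ and $\tilde D$, such that for $\eta\le\eta_0$ and small $P$

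$$Z\le C(\|\mathbf n\|+\|\boldsymbol\xi\|).\tag{15}$$

For $\boldsymbol\xi=0$, Eqs. (8) and (15) show that a neutral or growing mode has $\mathbf n\neq0$ and $|\lambda|+|\mathbf q|\le C$.

*The limit.* Take solutions with $\|\mathbf n\|+\|\boldsymbol\xi\|$ bounded along a sequence (4) on which $\lambda,\mathbf q,R,\boldsymbol\xi$ converge. On a subsequence, $\mathbf n$ converges strongly in $L^2$ to a function of $z$ alone, by (8). The fields $\nabla\mathbf n,\nabla\mathbf v,\nabla\phi,b^\pm$ converge weakly. By (10) and $b^+-b^-=\ell\nabla\cdot\mathbf d$, both $b^\pm$ have the same limit $c(z)$.

Put $N=iqn_z$ and $B=\eta c'$. The difference of the two equations (6), divided by $\ell$, tends in the sense of distributions to

$$\partial_\tau\rho+\hat\sigma\phi+\mathcal E(B+\sigma_aN)=0,\qquad \rho=\hat\epsilon\phi+\epsilon_a\mathcal EN,\tag{16}$$

with $\phi=0$ at the plates. A subscript $k$ will denote the coefficient of $\sqrt{2/\pi}\sin kz$. We define

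$$Q_k=k^2+q^2+p^2,\qquad\sigma_k=Q_k+\sigma_aq^2,\qquad\epsilon_k=Q_k+\epsilon_aq^2,\qquad y_k=\epsilon_k/\sigma_k,$$

$$\Delta_k=(\sigma_a-\epsilon_a)Q_k,\qquad u_k=\frac{R}{\sigma_k(1+\Omega^2y_k^2)},\qquad\Gamma_k=\tilde r+\tilde D\sigma_k .$$

The periodic solution of (16) contains only the harmonics $m=\pm1$, and it gives

$$\pi^2\langle\mathcal E\phi\rangle_k=-u_k[B_k+(\sigma_a+\Omega^2\epsilon_ay_k)N_k],\qquad\pi^2\langle\mathcal E\rho\rangle_k=-u_k(\epsilon_kB_k+\Delta_kN_k).\tag{17}$$

Next we add the two equations (12) with the same $\zeta=\cos kz$. By (5) and (13), $(\mathbf J,\nabla\zeta)$ tends to $(\langle\mathcal E\rho\rangle,\zeta')$. For $k=0$ the result is $\int c\,dz=0$. For $k\ge1$ it is

$$(\lambda+\Gamma_k)B_k=\pi^2\tilde\alpha^2k^2\langle\mathcal E\rho\rangle_k.\tag{18}$$

Hence $B_k=-\theta_kN_k$, where

$$\theta_k(\lambda)=\frac{\Delta_k}{\epsilon_k}\,\frac{g_k}{\lambda+\Gamma_k+g_k},\qquad g_k=\tilde\alpha^2k^2u_k\epsilon_k.\tag{19}$$

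In the average of (3) the two stress terms tend to $(\langle\mathcal E\rho\rangle,w_z)$. Inserting (17) and (19), we obtain the *reduced problem*

$$(\lambda\mathbf n+\mathcal B\mathbf v,\mathbf h+\mathcal B\mathbf w)+\mathcal S(\mathbf v,\mathbf w)+\mathcal K(\mathbf n,\mathbf h)+\sum_kn_{z,k}\big(a_kh_{z,k}^*+iqf_kw_{z,k}^*\big)=(\boldsymbol\xi,\mathbf h),\tag{20}$$

$$f_k(\lambda)=\frac{u_k}{\sigma_a}(\Delta_k-\epsilon_k\theta_k),\qquad a_k(\lambda)=-\frac{\epsilon_au_k}{\sigma_a}\big[Q_k(1+\Omega^2y_k)+q^2\theta_k\big].\tag{21}$$

Setting $\theta_k=0$ gives the time-averaged standard model, which we call the ohmic problem.

For ${\rm Re}\,\lambda\ge0$ one has $|\theta_k|\le|\Delta_k|/\epsilon_k$, so $|a_k|+|f_k|\le C$. The argument leading to (8) then bounds $\lambda$ and $\mathbf q$ for the neutral and growing modes of (20), uniformly in $\tilde\alpha,\tilde r,\tilde D$. The form in (20) is coercive up to compact terms and analytic in $\lambda$. Its eigenvalues are therefore isolated and depend continuously on all parameters.

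*Persistence of instability.* Let $\lambda_*$ be an eigenvalue of (20) with positive real part. Choose a small closed disc around it, inside the open right half plane, that contains no other eigenvalue. Suppose that the disc contains no Floquet exponent along some sequence (4). Then the response $\boldsymbol\xi\mapsto\mathbf n$ is analytic in the disc.

On the rim its norm is bounded uniformly in $P$. Otherwise solutions with $\|\mathbf n\|=1$ and $\boldsymbol\xi\to0$ would converge to an eigenfunction of (20) with eigenvalue on the rim. By the maximum principle the bound holds throughout the disc, and it passes to the response of (20) for $\lambda\ne\lambda_*$. But that response is unbounded near $\lambda_*$: the eigenfunction $\mathbf n$, with $\mathbf v$ recomputed from the flow equation, solves (20) with $\boldsymbol\xi=O(\lambda-\lambda_*)$. This is a contradiction, and we have proved the following.

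**Result A.** *Let $\eta\le\eta_0$. In the limit (4) the Floquet exponents with ${\rm Re}\,\lambda\ge0$ and their wavevectors remain bounded, and all their limit points are eigenvalues of (20). Conversely, every eigenvalue of (20) with ${\rm Re}\,\lambda>0$ is approached by Floquet exponents.*

The symmetry of the basic state splits the perturbations into two classes, with $n_z$ even or odd about the midplane in the limit. The proof applies to each class separately.

## 4. ANALYTICAL RESULTS FOR THE HOPF BIFURCATION

In this section we determine when the onset is oscillatory. As in Ref. [3], we neglect the small viscosity $\alpha_3$, so that $\alpha_2=-1$, and we speak of a Hopf bifurcation when the critical exponent is imaginary and nonzero. We take $\epsilon_a\le0$.

*An explicit Hopf condition.* We admit either normal rolls ($p=0$) with arbitrary elastic constants, or all wavevectors with $K_{22}=K_{11}$. In both cases $\mathcal K$ is diagonal in the sine basis. Its values on $n_z$ and $n_y$ are

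$$K_k=K_{11}(k^2+p^2)+K_{33}q^2,\qquad K_k^y=K_{22}(k^2+p^2)+K_{33}q^2 .$$

Put $\kappa_k=K_k+a_k$. The director part of (20) gives

$$n_{z,k}=\frac{iq\,v_{z,k}}{\lambda+\kappa_k},\qquad n_{y,k}=\frac{iq\,v_{y,k}}{\lambda+K_k^y}.$$

The flow part then states that $\mathbf v$ is a null vector of the form

$$T_\lambda(\mathbf v)=\mathcal S(\mathbf v)+q^2\sum_k\Big[M_k(\lambda)|v_{z,k}|^2+\frac{K_k^y}{\lambda+K_k^y}|v_{y,k}|^2\Big],\qquad M_k=\frac{\kappa_k-f_k}{\lambda+\kappa_k}.\tag{22}$$

The no-slip condition is retained exactly. For real $\lambda\ge0$ the form is Hermitian and $\kappa_k\ge K_k$. For large $\lambda$ it is positive definite, since $M_k\ge-C/\lambda$. So if $T_\lambda$ takes a negative value for some $\lambda>0$, its lowest eigenvalue passes through zero at a larger $\lambda$, and there is a growing mode.

We now examine the slope at $\lambda=0$. Omitting the index $k$,

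$$\kappa^2\partial_\lambda M=f-\kappa-\kappa\,\partial_\lambda f+f\,\partial_\lambda\kappa.\tag{23}$$

The last term is not positive, because $\theta$ decreases with $\lambda$. From (19), (21) and $\epsilon_k\ge(1+\epsilon_a)Q_k$ we find

$$\partial_\lambda f=\frac{\sigma_a\epsilon_k}{\Delta_k}\,\frac{\tilde\alpha^2k^2f^2}{\Gamma_k^2}\ge\chi\,\frac{\tilde\alpha^2f^2}{\Gamma_k^2},\qquad\chi=\frac{\sigma_a(1+\epsilon_a)}{\sigma_a-\epsilon_a}.\tag{24}$$

Suppose that

$$\Gamma_k<2\sqrt\chi\,\tilde\alpha K_k .\tag{25}$$

For $R>0$ we then have $\partial_\lambda f>f^2/4\kappa^2$, and (23) gives

$$\kappa^2\partial_\lambda M<f-\kappa-\frac{f^2}{4\kappa}=-\frac{(f-2\kappa)^2}{4\kappa}\le0.\tag{26}$$

Since $k^2+p^2\ge1$, inequality (25) holds for every $k$ and every wavevector if

$$\boxed{\ \tilde r+\tilde D<2\sqrt\chi\,K_{11}\,\tilde\alpha,\qquad(1+\sigma_a)\tilde D\le2\sqrt\chi\,K_{33}\,\tilde\alpha .\ }\tag{27}$$

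The coefficients of $|v_{y,k}|^2$ also decrease with $\lambda$, and all derivatives are bounded uniformly in $k$. Under (27), therefore, $\partial_\lambda T_\lambda(\mathbf v)<0$ at $\lambda=0$ for every solenoidal $\mathbf v\ne0$, provided $q\ne0$. For $q=0$ all modes decay.

Suppose that $\lambda=0$ is an eigenvalue for some $R\le R_{\max}$ and some admitted wavevector. By compactness there is a smallest such $R$, say $R_s>0$. Its null vector satisfies $T_\lambda(\mathbf v)<0$ for a small $\lambda>0$. This inequality persists at some $R_1<R_s$, so a growing mode exists at $R_1$. Thus, whenever (20) has a growing mode with $R\le R_{\max}$, there is an $R_1\le R_{\max}$ such that

(i) a growing mode exists at $R_1$;

(ii) $\lambda=0$ is not an eigenvalue for any $R\le R_1$ and any admitted wavevector.

At $R=0$ all modes decay. Result A transfers this fact and (i) to the complete model. It also shows that no neutral exponents with $R\le R_1$ can tend to zero, since that would contradict (ii).

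**Result B.** *Let $\alpha_3=0$ and $\epsilon_a\le0$, and admit either normal rolls or, if $K_{22}=K_{11}$, all wavevectors. Assume (27), and assume that (20) has a growing mode for some $R\le R_{\max}$. Then the first instability of (20) is oscillatory. If also $\eta\le\eta_0$, then for all sufficiently small $P$ and $P_2$ the complete model loses stability below $R_{\max}$, and all its critical modes are travelling rolls with frequency bounded away from zero.*

These hypotheses can be met together. Choose $R_{\max}$ so that the ohmic form $T_0$ takes a negative value, which means that the driving frequency is in the conductive range. For $\epsilon_a=0$ this is possible at every $\Omega$, since then $f_k\propto R$ and $\kappa_k=K_k$. The ohmic $T_\lambda$ is then also negative on the same vector for some $\lambda>0$.

At this $\lambda$ the $\theta_k$ are bounded, and $\theta_k\le\tilde\alpha^2k^2u_k\Delta_k/\lambda$. By dominated convergence a growing mode exists for all small $\tilde\alpha$, whatever $\tilde r$ and $\tilde D$ are. Finally, $\eta\le\eta_0$ means $\tilde D\ge2\pi^2\tilde\alpha^2/\eta_0^2$. This lower bound is quadratic in $\tilde\alpha$, while the upper bounds in (27) are linear. The admissible range is therefore nonempty for every small $\tilde\alpha$.

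Properties (i) and (ii) are stable under small changes of (20). The conclusion of Result B thus extends to nearby values of $\alpha_3$, $K_{22}$ and $\epsilon_a$, and so to an open set of materials.

*The sharp condition and the frequency.* We turn to the modes treated in Ref. [3], namely normal rolls of a given wavenumber $q$ with $n_z$ even about the midplane. The components $v_y,n_y$ decouple and decay, and all sums now run over odd $k$. Let $R_0<R_{\max}$ be the smallest $R$ at which the ohmic problem has the eigenvalue zero in this class. We assume

$$\Omega^2|\epsilon_a|\le\sigma_a,\qquad\sigma_a(K_{33}-K_{11})\le K_{11},\qquad\alpha_1\ge-1.\tag{28}$$

The last two conditions hold, for example, for the constants of Phase 5 in Ref. [5]. The first restricts the driving frequency only when $\epsilon_a\ne0$.

With $W=v_z$ and $v_x=iW'/q$, the form (22) becomes

$$T_\lambda=\sum_kT_k(\lambda)|W_k|^2,\qquad T_k=\frac{\alpha_4+\alpha_6}{2q^2}Q_k^2+(1+\alpha_1)k^2+q^2M_k(\lambda).\tag{29}$$

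The no-slip condition is the single constraint $\sum_kkW_k=0$, so null vectors satisfy $T_kW_k={\rm const}\cdot k$. This use of sine series for rigid plates goes back to the theory of thermal convection [12].

We first need two facts about the ohmic coefficients. The first is that

$$\frac{\kappa_k}{f_k}=\frac1{\sigma_a-\epsilon_a}\Big[\frac{\sigma_aK_k\sigma_k}{RQ_k}(1+\Omega^2y_k^2)+|\epsilon_a|(1+\Omega^2y_k)\Big]$$

increases with $k$. Indeed $y_k$ increases, and the derivative of $K_k\sigma_k/Q_k$ with respect to $Q_k$ is $K_{11}-\sigma_a(K_{33}-K_{11})q^4/Q_k^2>0$.

The second is that $\kappa_k$ increases with $k$. With $m_0=1+\Omega^2$, $m_1=(\sigma_a+\Omega^2\epsilon_a)q^2\ge0$ and $m_2=(\sigma_a^2+\Omega^2\epsilon_a^2)q^4$, one has

$$a_k=\frac{|\epsilon_a|R}{\sigma_a}\,\frac{m_0Q_k^2+m_1Q_k}{m_0Q_k^2+2m_1Q_k+m_2}.$$

The derivative of the last fraction has the positive numerator $m_0m_1Q_k^2+2m_0m_2Q_k+m_1m_2$.

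Let $\kappa_*$ be the value of $\kappa_k$ at the first $k$ with $\kappa_k\ge f_k$. The two facts imply $(\kappa_k-f_k)(\kappa_k-\kappa_*)\ge0$ for all $k$. The ohmic form obeys the identity

$$(\lambda+\kappa_*)T_\lambda=\kappa_*T_0+\lambda\mathcal S+q^2\sum_k\frac{(\kappa_k-f_k)(\kappa_k-\kappa_*)}{\kappa_k}\,\frac{\lambda}{\lambda+\kappa_k}|W_k|^2.\tag{30}$$

Let $R\le R_0$, so that $T_0\ge0$, and let $\lambda\ne0$ with ${\rm Re}\,\lambda\ge0$. Then ${\rm Re}[\lambda/(\lambda+\kappa_k)]>0$. For a null vector, the real part of (30) forces $T_0$ and every term of the sum to vanish. This leaves $\lambda\mathcal S=0$, which is impossible. So for $R\le R_0$ the only ohmic eigenvalue in the closed right half plane is $\lambda=0$, at $R=R_0$.

At that point $T_k$ increases strictly with $k$. If one $T_k$ vanished, the constant in $T_kW_k={\rm const}\cdot k$ would be zero. Then $W$ would be a single sine, which violates the constraint. Hence no $T_k$ vanishes and $W_k\propto k/T_k$. For all nearby coefficients $M_k$, ohmic or not, the exact dispersion relation is

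$$\sum_{k\ \rm odd}\frac{k^2}{T_k(\lambda)}=0.\tag{31}$$

From here on $T_k,\kappa_k,f_k,u_k$ denote the ohmic values at $\lambda=0$ and $R=R_0$. We put

$$N_k=\frac{k}{T_k\kappa_k},\qquad\mathcal N=\sum_k(f_k-\kappa_k)N_k^2 .$$

The number $\mathcal N$ is positive, because $T_0=0$ gives $0<\mathcal S/q^2=\sum_k(f_k-\kappa_k)\kappa_kN_k^2\le\kappa_*\mathcal N$.

Now let $\tilde\alpha\to0$ with $\tilde r/\tilde\alpha$ and $\tilde D/\tilde\alpha$ fixed. For ${\rm Re}\,\lambda\ge-\Gamma_1/2$ one has $|\lambda+\Gamma_k|\ge\Gamma_k/2\ge\tilde Dk^2/2$. Hence $\theta_k=O(\tilde\alpha)$, and dropping $g_k$ from its denominator causes an error $O(\tilde\alpha^2)$, both uniformly in $k$. The first-order change of $M_k$ is

$$\kappa_k^2\,\delta M_k=(f_k-\kappa_k)\lambda-f_kK_k\frac{R-R_0}{R_0}+\frac{u_k}{\sigma_a}(\epsilon_k\kappa_k-\epsilon_aq^2f_k)\,\theta_k ,$$

and its second derivatives with respect to $\lambda,R,\theta_k$ are bounded uniformly in $k$. Expanding (31) therefore gives

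$$h(\lambda):=\lambda+\sum_k\frac{A_k}{\lambda+\Gamma_k}=\lambda_n+O(|\lambda|^2+\lambda_n^2+\tilde\alpha^2),\tag{32}$$

$$\lambda_n=\frac{R-R_0}{R_0\,\mathcal N}\sum_kf_kK_kN_k^2,\qquad A_k=\frac{\tilde\alpha^2k^2u_kf_k(\epsilon_k\kappa_k-\epsilon_aq^2f_k)N_k^2}{\mathcal N}.\tag{33}$$

Here $\lambda_n$ is the ohmic growth rate to first order. The weights $A_k$ are all positive and decay like $k^{-6}$.

Equation (32) captures every neutral or growing mode with $R\le R_0+O(\tilde\alpha)$. Such eigenvalues are bounded and tend to ohmic ones, so $\lambda\to0$ and $R\to R_0$ by (30). The sum in (32) is $O(\tilde\alpha)$, while ${\rm Re}\,\lambda\ge0$ and $\lambda_n\le O(\tilde\alpha)$. It follows that $\lambda$ and $\lambda_n$ are both $O(\tilde\alpha)$. After division by $\tilde\alpha$, Hurwitz's theorem identifies the eigenvalues with the roots of $h(\lambda)=\lambda_n$, up to $o(\tilde\alpha)$.

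To locate these roots we use

$${\rm Im}\,h(\lambda)={\rm Im}\,\lambda\,\Big(1-\sum_k\frac{A_k}{|\lambda+\Gamma_k|^2}\Big),\tag{34}$$

and set $\Theta=\sum_kA_k/\Gamma_k^2$, which stays fixed as $\tilde\alpha\to0$.

If $\Theta<1$, all roots in the closed right half plane are real, and $h$ has positive slope on $[0,\infty)$. A simple root crosses zero at $\lambda_n=h(0)$. The corresponding root of (31) is locally unique, and hence real.

If $\Theta>1$, there is exactly one $\omega_H>0$ for which the bracket in (34) vanishes at $\lambda=i\omega_H$. Roots lie on the imaginary axis only for $\lambda_n=h(i\omega_H)$ and $\lambda_n=h(0)$, and

$$0<h(i\omega_H)=\sum_k\frac{A_k\Gamma_k}{\omega_H^2+\Gamma_k^2}<h(0).$$

For $\lambda_n\le0$ the closed right half plane contains no root, since ${\rm Re}\,h>0$ there. By continuity it contains none for $\lambda_n<h(i\omega_H)$. The slope of $h$ at zero is $1-\Theta<0$, so there is a positive root for $\lambda_n$ just below $h(0)$. The number of growing modes is constant between the two crossing values, so the instability begins at $h(i\omega_H)$.

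**Result C.** *Let $\alpha_3=0$ and $\epsilon_a\le0$, and assume (28). For sufficiently small $\tilde\alpha$ at fixed $\tilde r/\tilde\alpha$ and $\tilde D/\tilde\alpha$, the onset of even normal rolls in (20) is oscillatory if*

$$\Theta=\sum_{k\ \rm odd}\frac{A_k}{(\tilde r+\tilde D\sigma_k)^2}>1,\tag{35}$$

*and stationary if $\Theta<1$. In the oscillatory case the frequency and the threshold are given, with relative errors that vanish as $\tilde\alpha\to0$, by*

$$\sum_{k\ \rm odd}\frac{A_k}{\omega_H^2+\Gamma_k^2}=1,\qquad\lambda_n=\sum_{k\ \rm odd}\frac{A_k\Gamma_k}{\omega_H^2+\Gamma_k^2}.\tag{36}$$

In this limit $\eta^2\propto\tilde\alpha$, so Result A applies automatically. Equation (36) thus also gives the frequency and threshold of the complete model, when the limit (4) is taken first. For $\Theta<1$ the critical frequency of the complete model tends to zero in the limit (4).

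## 5. DISCUSSION

We have shown that the oscillatory onset found in Ref. [3] is a property of the bipolar electrodiffusion model itself, for an open set of materials in which rolls of all orientations compete. The proof includes the Debye layers, diffusion, all harmonics of the driving and all modes across the layer. The adiabatic elimination of the charge and the effective boundary conditions are derived rather than assumed.

The one-mode theory is recovered by keeping only $k=1$ in (33) and (36). With $L_{nn}=\kappa_1/f_1$ and $\omega'=\Omega y_1$ this gives

$$\omega_H^2=A_1-(\tilde r+\tilde D\sigma_1)^2,\qquad A_1=\Big(\frac{R_0\tilde\alpha}{1+\omega'^2}\Big)^2\,\frac{\Delta_1(\epsilon_1L_{nn}-\epsilon_aq^2)}{\sigma_a\sigma_1^2(1-L_{nn})}.$$

For $\tilde D=0$ this is the square-root law of Refs. [3–5]. In the preprint version of Ref. [3] the factor $L_{nn}$ stands on the other term of the numerator. The position found here leaves only the dielectric coupling when the flow is suppressed ($L_{nn}\to0$), as it should.

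For $\epsilon_a=0$ the one-mode value is $\sqrt{A_1}=\tilde\alpha K_1/\sqrt{L_{nn}(1-L_{nn})}$. Its minimum over the viscosities is $2\tilde\alpha K_1$, which is exactly the bound in (25). The rigorous condition thus has the same constant as the least favourable case of the one-mode theory.

Diffusion limits the travelling-wave regime even when recombination is negligible. By the Einstein relation,

$$\frac{\tilde\alpha^2}{\tilde D^2}=\frac{\epsilon_0\epsilon_\perp K_{\rm eff}}{4s\,\gamma_1\sigma_\perp d^2}\Big(\frac{V_c}{V_T}\Big)^2 ,$$

which does not depend on the magnitude of the mobilities. For $\tilde r\to0$, both (27) and (35) therefore become upper bounds on $\sigma_\perp d^2$ in which the mobility ratio is the only ionic parameter. With the MBBA values of Ref. [3] the right side is about $6\times10^{-17}\,{\rm S\,m}/(4s\,\sigma_\perp d^2)$. For comparison, the Phase 5 cells of Ref. [5], all of which showed travelling rolls, had $\sigma_\perp d^2$ between about $2\times10^{-18}$ and $6\times10^{-18}\,{\rm S\,m}$.

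The results have the following limitations.

- We have not computed $\eta_0$ or the required smallness of $P$. The parameter $\eta=\ell V_c/V_T$ is roughly the voltage across a Debye length in thermal units. It is of order one or larger in many experiments, and about 10 for the thin cell tabulated in Ref. [3]. For such cells (27) is proved only for the reduced problem.
- For oblique rolls with $K_{22}$ far from $K_{11}$, Result A holds, but the Hermitian structure used in Sec. 4 is lost.
- Laterally uniform perturbations are not treated.
- The analysis is linear. Whether the bifurcation is continuous or hysteretic, and whether travelling or standing waves are selected, is a matter for the amplitude equations [7–9].
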